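\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\g}{\mathfrak g}
\newcommand{\dv}{\mathrm d}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A converse to the convolution theorem for group majorization}
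\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eaton and Perlman proved that the functions which decrease in the majorization order of a reflection group are closed under convolution. We prove the converse for all finite groups, for all compact groups with abelian identity component, and for all compact groups acting in dimension at most five. In these classes the convolution theorem holds only if the group has the orbits of a reflection group. For a finite group it is already enough that one noise distribution with a nonsingular covariance matrix preserves the order. For an arbitrary compact group we show that the theorem forces the orbit space to be homeomorphic to a convex cone, and that any further example must have a curved wall of a very restricted kind.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

If two independent real random variables have symmetric unimodal densities $f_1$ and $f_2$, then the density of their sum,
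\begin{equation}
f_1\ast f_2(x)=\int f_1(y)f_2(x-y)\,\dv y,
\end{equation}
is again symmetric and unimodal. Consequently, the probability that a noisy observation falls into a symmetric interval decreases as the signal moves away from the origin.

In a Euclidean space $V$ one replaces the symmetry $x\mapsto-x$ by a compact group $G\subset\Or(V)$. One writes $x\preceq y$ if $x$ lies in the convex hull of the orbit $Gy$, and calls $f$ \textit{decreasing} if $x\preceq y$ implies $f(x)\ge f(y)$. For the symmetric group this is classical majorization, and the decreasing functions are the Schur-concave ones. Anderson~\cite{An55} and Mudholkar~\cite{Mu66} showed that $f_1\ast f_2$ is decreasing whenever both factors are invariant and have convex superlevel sets. However, the superlevel sets of a decreasing function need not be convex. Marshall and Olkin~\cite{MO74} removed the convexity assumption for the symmetric group, and their result was extended as follows. By a \textit{reflection group} we mean the closure of a group generated by reflections in hyperplanes.

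\begin{proposition}[Convolution theorem~\cite{EP77}]\label{p:EP}
If $G$ is a reflection group, then the convolution of two non-negative decreasing functions is decreasing.
\end{proposition}

The order depends only on the orbits, so the same conclusion holds for every group having the orbits of a reflection group. In the other direction, Eaton~\cite{Ea84} showed that it fails for finite rotation groups of the plane, and the problem of deciding when it holds is discussed in~\cite{Ea84,Ea87}. The closest converse statement known to us is due to Steerneman~\cite{St90}. It says that a finite group whose order is a cone ordering on a fundamental region is a reflection group, and it makes no assertion about convolutions. To our knowledge the following question has remained open, even for finite groups:
\begin{center}
\it Does the convolution theorem characterise the orbits of reflection groups?
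\end{center}

We answer it in the following generality. Here $G^0$ is the identity component of $G$.

\begin{theorem}\label{t:main}
Let $G\subset\Or(V)$ be compact, and suppose that $G^0$ is abelian or that $\dim V\le5$. Then the convolution theorem holds for $G$ if and only if $G$ has the same orbits as a reflection group. In particular, it holds for a finite group if and only if that group is generated by reflections.
\end{theorem}

Most of the proof applies to every compact group, and it has three steps. First, large deviations of Gaussian noise show that a certain convex cone meets every orbit exactly once. The faces of this cone are the walls of the action. Second, a comparison of Laplacians shows that a wall in whose direction the orbits do not bend is the fixed space of genuine orthogonal symmetries. Tests of this type are standard for order-preserving diffusions, see~\cite{HP91}. Third, at the remaining curved walls we pass to the marginal of a decreasing function on the normal space of an orbit. For invariant matrix ensembles this is the distribution of the diagonal blocks. The marginal turns the convolution theorem into a monotonicity property of the second fundamental form, which fails for the groups in Theorem~\ref{t:main}. We do not obtain a classification of all compact groups.

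Section~\ref{s2} fixes the notation and collects the facts on orbits that we use. Section~\ref{s3} contains everything that follows from Gaussian noise alone, including the case of finite groups. Curved walls are treated in section~\ref{s4}, where the proof of Theorem~\ref{t:main} is completed. In section~\ref{s5} we describe what is left open, and two geometric estimates are proved in the appendix.

\section{Preliminaries}\label{s2}

\subsection{Monotone functions}\label{s2.1}

Throughout, $G\subset\Or(V)$ is compact with Lie algebra $\g$. Increasing and decreasing functions refer to the order $\preceq$, and they are automatically $G$-invariant. Invariant convex functions are increasing. Examples are $|x|$, the distance to an invariant convex set, and
\begin{equation}
m(u,x):=\max_{g\in G}\ip{gu}{x}=m(x,u)
\end{equation}
for fixed $u$. Maxima and minima of increasing functions are increasing. Translation by a $G$-fixed vector and multiplication by a non-zero real number both preserve the order.

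\begin{definition}
We say that $G$ has the \textit{convolution property} if $f_1\ast f_2$ is decreasing whenever $f_1,f_2\ge0$ are continuous, compactly supported and decreasing. We say that $G$ has the \textit{Gaussian property} if $x\mapsto\E f(x+\sqrt t\,\Gamma)$ is increasing for every $t>0$ and every bounded continuous increasing $f$. Here $\Gamma$ is a standard Gaussian vector in $V$.
\end{definition}

The convolution theorem implies the convolution property, and the latter implies the Gaussian property. Indeed, $\sup f-f$ and the Gaussian density are non-negative and decreasing. They remain so after multiplication by a radially non-increasing cut-off, which can then be removed by dominated convergence.

\subsection{Orbits and walls}\label{s2.2}

For $u\in V$ let $G_u$ be the stabiliser, and let $T_u=\g u$ and $N_u=T_u^\perp$ be the tangent and normal spaces of the orbit. We split
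\begin{equation}
N_u=F_u\oplus E_u
\end{equation}
orthogonally, where $F_u$ is the set of vectors in $N_u$ fixed by $G_u$. The projection of $N_u$ onto $F_u$ is the average over $G_u$, and $u\in F_u$. We call $u$ \textit{regular} if $E_u=0$. We call $u$ a \textit{wall point}, and $E_u$ a \textit{wall space}, if $E_u\ne0$ and $G_u$ is transitive on the unit sphere of $E_u$.

We use the following standard consequences of the slice theorem and the principal orbit theorem, see~\cite{Br72,AB15}.
\begin{enumerate}[(1)]
\item The regular points are open and dense. If $z$ is regular and $G_u\subset G_z$, then $u$ is regular. The number $d=\dim N_z$ is the same for all regular $z$.
\item The orbit space $V/G$ is a finite union of manifolds, and the one through the orbit of $u$ has dimension $\dim F_u$. This dimension is $d$ at regular points, $d-1$ at wall points, and at most $d-2$ at all other points.
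\end{enumerate}
We also use that invariant polynomials separate the orbits.

The second fundamental form of the orbit is encoded in the quadratic map
\begin{equation}\label{e:Q}
Q_u:T_u\to N_u,\qquad Q_u(Zu)=-\tfrac12P_{N_u}Z^2u\quad(Z\in\g),
\end{equation}
where $P$ denotes orthogonal projection. For $n\in N_u$ we define the symmetric operator $S_n$ on $T_u$ by $S_n(Zu)=P_{T_u}Zn$. Then
\begin{equation}
\ip{Q_u(w)}{n}=\tfrac12\ip{S_nw}{w},\qquad S_u=I,\qquad \ip{Q_u(w)}{u}=\tfrac12|w|^2.
\end{equation}

\begin{definition}
A wall point $u$ is \textit{flat} if $S_e=0$ for all $e\in E_u$, or equivalently if $Q_u(T_u)\subset F_u$. Otherwise it is \textit{curved}.
\end{definition}

For a finite group $T_u=0$, so all of its wall points are flat.

\subsection{Dirichlet cones}\label{s2.3}

The \textit{Dirichlet cone} of $x$ is
\begin{equation}
C(x):=\{u\in V:\ip{u}{x-gx}\ge0\text{ for all }g\in G\}=\{u\in V:\ip ux=m(u,x)\}.
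\end{equation}
It is a closed convex cone, and it consists of the points that are nearest to $x$ within their own orbit. In particular it meets every orbit. Moreover $C(x)\subset N_x$, and $u\in C(x)$ if and only if $x\in C(u)$.

Interior and boundary of $C(x)$ are always taken in $N_x$. The point $x$ is interior, because for small $n\in N_x$ it is the point of the compact submanifold $Gx$ nearest to $x+n$.

The following two estimates hold for every compact group. They are proved in Appendix~\ref{aa}.

\begin{lemma}\label{l:reach}
Let $z$ be regular. There is a constant $K$ such that
\begin{equation}
\ip{u}{y-z}\ge-K|u|\,|y-z|^2
\end{equation}
for all $u\in C(z)$ and all $y\succeq z$ that are fixed by $G_z$.
\end{lemma}

\begin{lemma}\label{l:cap}
Let $|u|=1$. There is a constant $c$ such that $\dist(q,Gu)\le c\,(1-|q|)$ for all $q\in\conv(Gu)$.
\end{lemma}

\section{Gaussian noise}\label{s3}

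\subsection{Dirichlet cones are fundamental domains}\label{s3.1}

Small Gaussian noise detects the distance to a set. This gives a purely metric consequence of the Gaussian property.

\begin{lemma}\label{l:ld}
Let $G$ have the Gaussian property, and let $x\preceq x'$. For every $z\in V$ there is a point $y\succeq z$ with $|y-x'|\le|z-x|$.
\end{lemma}

\begin{proof}
The function $\delta(y)=\dist(z,\conv Gy)$ is continuous and decreasing. For $\varepsilon>0$ the set $U_\varepsilon=\{\delta<\varepsilon\}$ is open and contains $z$. Its indicator is the monotone limit of the increasing functions $\min\{1,k(\varepsilon-\delta)_+\}$ as $k\to\infty$. Hence
\begin{equation}
\mathbb P(x+\sqrt t\,\Gamma\in U_\varepsilon)\le\mathbb P(x'+\sqrt t\,\Gamma\in U_\varepsilon).
\end{equation}
For a non-empty open set $U$ one has $2t\log\mathbb P(x+\sqrt t\,\Gamma\in U)\to-\dist(x,U)^2$ as $t\to0$. Therefore $\dist(x',U_\varepsilon)\le\dist(x,U_\varepsilon)\le|z-x|$. Choose $y_\varepsilon\in U_\varepsilon$ with $|y_\varepsilon-x'|\le|z-x|+\varepsilon$. Any limit point $y$ as $\varepsilon\to0$ satisfies $\delta(y)=0$ and has the required distance from $x'$.
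\end{proof}

\begin{proposition}[Fundamental domain]\label{p:fund}
Let $G$ have the Gaussian property, and let $z$ be regular.
\begin{enumerate}[(1)]
\item If $u\in C(z)$, then $z$ is an interior point of $C(u)$.
\item The cone $C(z)$ meets every orbit exactly once. Thus it is homeomorphic to $V/G$.
\item The wall points are dense in the boundary of $C(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $x=z-tu$, where $t>0$ is so small that $x$ is regular and $2tK|u|\le1$, with $K$ as in Lemma~\ref{l:reach}. Since $z$ is regular and $u\in N_z$, the group $G_z$ fixes $u$, and so $G_z\subset G_x$. We claim that
\begin{equation}\label{e:nearest}
|y-x|\ge|z-x|\qquad\text{for all }y\succeq z.
\end{equation}
We may replace $y$ by a point of its orbit nearest to $x$. Then $y\in C(x)\subset N_x$. As $x$ is regular, $y$ is fixed by $G_x$ and hence by $G_z$. Lemma~\ref{l:reach} now gives
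\begin{equation}
|y-x|^2=|y-z|^2+2t\ip{u}{y-z}+t^2|u|^2\ge t^2|u|^2,
\end{equation}
which is~\eqref{e:nearest}.

Let $x^-\preceq x$. By Lemma~\ref{l:ld} there is a point $y\succeq z$ with $|y-x|\le|z-x^-|$, so~\eqref{e:nearest} yields $|z-x^-|\ge|z-x|$. Thus $x$ is the point of the convex set $\conv(Gx)$ nearest to $z$. This means that $\ip{z-x}{x-gx}\ge0$ for all $g\in G$. Since $z-x=tu$, we obtain $u\in C(x)$, that is, $x\in C(u)$. As $u$ is an interior point of the convex cone $C(u)$, so is $z=x+tu$.

(2) Suppose that $u$ and $gu$ both lie in $C(z)$. The linear function $y\mapsto\ip{y}{u-gu}$ is non-negative on $C(u)$ and vanishes at the interior point $z$. Hence it vanishes on $N_u$. At $y=u$ this gives $|u-gu|^2=0$. The map $C(z)\to V/G$ is therefore a continuous bijection. It is proper, since the norm descends to $V/G$, and so it is a homeomorphism.

(3) If $u\in C(z)$ is regular, then part (1) with the roles of $u$ and $z$ exchanged shows that $u$ is interior. So the boundary contains no regular point. Every non-empty open subset of the boundary contains a compact cell of dimension $d-1$, and by (2) this cell embeds into $V/G$. By invariance of dimension it cannot lie in a finite union of manifolds of dimension at most $d-2$. Hence it contains a wall point.
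\end{proof}

\subsection{Flat walls}\label{s3.2}

We next compare the points $u$ and $u+e$ for $e\in E_u$. The first is the $G_u$-average of the second, so $u\preceq u+e$.

\begin{proposition}\label{p:flat}
Let $G$ have the Gaussian property. If $e\in E_u$ and $S_e=0$, then $\ip{Z\xi}{e}=0$ for all $\xi\in F_u$ and $Z\in\g$.
\end{proposition}

\begin{proof}
We may assume that $|\xi|=1$ and that $e$ is as small as we wish. If $Zu=0$, then $Z\xi=0$. Hence there is a vector $a\in T_u$ with $\ip{a}{Zu}=\ip{Z\xi}{e}$ for all $Z\in\g$. We have to show that $a=0$.

The function $M(s,y)=m(u+s\xi,y)$ is the maximum of $\ip{g(u+s\xi)}{y}$ over the compact manifold $G/G_u$. At $(s,y)=(0,u)$ the maximum is attained only at the identity coset, and it is non-degenerate. So $M$ is smooth near $(0,u)$, and we take $e$ so small that $(0,u+e)$ lies in this neighbourhood.

Let $\theta\in\{0,1\}$ and $y=u+\theta e+w+n$, with small $w\in T_u$ and $n\in N_u$. Take $Z$ in a complement of the Lie algebra of $G_u$, and put $\zeta=Zu$. Because $S_{u+\theta e}=I$, we have
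\begin{equation}
\ip{e^Z(u+s\xi)}{y}=\ip{u+s\xi}{u+n}+\ip{\zeta}{w+s\theta a}-\tfrac12|\zeta|^2
\end{equation}
up to terms of third order in $(s,w,n,Z)$. Maximising over $\zeta$ gives, again up to third order,
\begin{equation}\label{e:M}
M(s,y)=\ip{u+s\xi}{u+n}+\tfrac12|w+s\theta a|^2.
\end{equation}

Consider the continuous increasing function
\begin{equation}
f(y)=\min_{|s|\le1}\big[M(s,y)-\ip{u+s\xi}{u}+s^2\big].
\end{equation}
At $y=u+\theta e$ the bracket is at least $s^2$, since $M(s,y)\ge\ip{u+s\xi}{y}$, and it vanishes at $s=0$. So the minimum is unique and non-degenerate. Thus $f$ is smooth near both points, and $f(u)=f(u+e)=0$. By~\eqref{e:M}, its second order Taylor polynomial at $u+\theta e$ is
\begin{equation}
\ip un+\frac12|w|^2-\frac{\big(\ip\xi n+\theta\ip aw\big)^2}{4+2\theta^2|a|^2}.
\end{equation}
It follows that
\begin{equation}
\Delta f(u)=\dim T_u-\frac12,\qquad\Delta f(u+e)=\dim T_u-\frac{1+|a|^2}{2+|a|^2}.
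\end{equation}
Truncate $f$ to the interval $[-1,1]$, which changes neither its monotonicity nor its values near these two points. There we have $\E f(y+\sqrt t\,\Gamma)=t\Delta f(y)/2+o(t)$. The Gaussian property and $u\preceq u+e$ give $\Delta f(u)\le\Delta f(u+e)$, which forces $a=0$.
\end{proof}

For a subspace $E$ we regard $\Or(E)$ as a subgroup of $\Or(V)$ acting trivially on $E^\perp$.

\begin{corollary}\label{c:OE}
Let $G$ have the Gaussian property, and let $u$ be a flat wall point. Then $E=E_u$ is $G^0$-invariant, and $\Or(E)$ maps every $G$-orbit to itself.
\end{corollary}

\begin{proof}
The space $\g E$ is orthogonal to $T_u$ by flatness, and to $F_u$ by Proposition~\ref{p:flat}. Hence $\g E\subset E$.

The points $y=k(\xi+e)$ with $k\in G^0$, $\xi\in F_u$ and $e\in E$ fill a neighbourhood of $u$. For $r\in\Or(E)$ we have $ry=k(\xi+k^{-1}rke)$. By transitivity on the spheres of $E$, there is $h\in G_u$ with $k^{-1}rke=he$. So $ry=khk^{-1}y\in Gy$. Every invariant polynomial $p$ therefore satisfies $p\circ r=p$ on an open set, and hence everywhere. The claim follows because these polynomials separate the orbits.
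\end{proof}

\begin{proposition}[Groups with flat walls]\label{p:allflat}
If $G$ has the Gaussian property and all its wall points are flat, then $G$ has the same orbits as a reflection group.
\end{proposition}

\begin{proof}
Let $W$ be the closed group generated by the groups $\Or(E)$, where $E$ runs over all wall spaces. It is a reflection group, and by Corollary~\ref{c:OE} every $G$-orbit is a union of $W$-orbits. Fix a regular point $z$, write $z_E=P_Ez$, and put
\begin{equation}
D=\{y\in N_z:\ip{y}{z_E}\ge0\text{ for every wall space }E\}.
\end{equation}

We first show that $C(z)=D$. The vector $z-z_E$ is the average of $z$ over $\Or(E)$, so it lies in $\conv(Wz)\subset\conv(Gz)$. This gives $C(z)\subset D$. If the inclusion were strict, the interior of the convex set $D$ would meet the boundary of $C(z)$. By Proposition~\ref{p:fund}(3) it would then contain a wall point $u\in C(z)$. Put $E=E_u$. We have $z\in C(u)\subset N_u$, and $z_E\ne0$, since otherwise $G_u\subset G_z$ and $u$ would be regular. The function $\ip{\cdot}{z_E}$ is non-negative on $D$, positive at $z$, and zero at $u$. So $u$ is not interior to $D$, a contradiction.

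Next we show that $G^0\subset W$. Let $E$ and $E'$ be wall spaces with $\dim E\ge2$, and let $v\in E'$. The connected set $\SO(E)v$ lies in $Gv$, hence in $G^0v\subset E'$. If $v$ is not orthogonal to $E$, the differences $rv-v$ with $r\in\SO(E)$ span $E$. Then $E\subset E'$, and by symmetry $E=E'$. We obtain an orthogonal decomposition
\begin{equation}
V=V_0\oplus E_1\oplus\dots\oplus E_k\oplus V_*.
\end{equation}
Here $V_0$ is spanned by the one-dimensional wall spaces, the $E_i$ are the remaining wall spaces, and $V_*$ is the orthogonal complement of all of them. By Corollary~\ref{c:OE}, $G^0$ acts trivially on $V_0$ and preserves each $E_i$.

The space $V_*$ is $G$-invariant, because $G$ permutes the wall spaces. So the component $z_*$ of $z$ in $V_*$ lies in $N_z$, and $\pm z_*\in D=C(z)$. This gives $\ip{z_*}{z_*-gz_*}=0$, that is, $gz_*=z_*$ for all $g\in G$. Since the regular points are dense, $G$ acts trivially on $V_*$. Hence $G^0\subset\prod_i\SO(E_i)\subset W$.

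Finally, let $C_W(z)$ be the Dirichlet cone of $z$ for the group $W$. It lies in $N_z$ because $G^0\subset W$. As $z-z_E\in\conv(Wz)$, it even lies in $D=C(z)$. So every $W$-orbit meets $C(z)$. By Proposition~\ref{p:fund}(2) a $G$-orbit meets $C(z)$ only once, and therefore it is a single $W$-orbit.
\end{proof}

\subsection{Finite groups and other consequences}\label{s3.3}

For finite groups there is no intermediate behaviour. Either the full convolution theorem holds, or no non-degenerate noise of finite variance respects the order.

\begin{corollary}[Finite groups]\label{c:finite}
For a finite group $G\subset\Or(V)$ the following are equivalent.
\begin{enumerate}[(1)]
\item $G$ is generated by reflections.
\item The convolution theorem holds for $G$.
\item $G$ has the Gaussian property.
\item There is a random vector $Y$ with a finite nonsingular covariance matrix such that $\E f(x+Y)$ is increasing in $x$ for every bounded continuous increasing $f$.
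\end{enumerate}
\end{corollary}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Proposition~\ref{p:EP}, and (2)$\Rightarrow$(3)$\Rightarrow$(4) is clear.

Assume (4), and take $f(x)=-e^{-|x|^2/2}$. The function $\E f(x+Y)$ is increasing and hence $G$-invariant. Taking Fourier transforms, we see that the law of $Y$ is $G$-invariant. So its mean is fixed by $G$, and its covariance matrix $\Sigma$ commutes with $G$. Property (4) is inherited by $\sqrt{t/k}\,\sum_{j=1}^k(Y_j-\E Y)$, where the $Y_j$ are independent copies of $Y$. By the central limit theorem, $G$ has the Gaussian property for the invariant inner product $\ip{x}{\Sigma^{-1}y}$.

All wall points are flat, so by Proposition~\ref{p:allflat} the group $G$ has the same orbits as a reflection group $W$ for this inner product. The group $W$ is finite, because its orbits are. For $r\in W$ the space $V$ is the finite union of the subspaces $\ker(r-g)$ with $g\in G$, and therefore $r\in G$. In the same way $G\subset W$. Thus $G$ is generated by elements that fix a hyperplane pointwise. These are reflections for the original inner product as well.
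\end{proof}

The same results also exclude many groups of positive dimension.

\begin{corollary}\label{c:codim}
If $G\ne\{1\}$ has the Gaussian property, then some $g\in G\setminus\{1\}$ has a fixed space of codimension at most $\dim G+1$.
\end{corollary}

\begin{proof}
If there were no wall point, the group $W$ in the proof of Proposition~\ref{p:allflat} would be trivial, and so would $G$. At a wall point $u$, some $g\in G_u$ acts non-trivially on $E_u$. It fixes $F_u$, which has dimension $d-1\ge\dim V-\dim G-1$.
\end{proof}

\begin{example}[Groups without the Gaussian property]$\,$
\begin{enumerate}
\item (Local unitary transformations) Let $G$ be the image of $\SU(2)^k$ acting on $(\C^2)^{\otimes k}$. An element other than the identity fixes a subspace of real codimension at least $2^k$. For $k\ge4$ this exceeds $3k+1$, so Corollary~\ref{c:codim} applies.
\item (Loewner order) Let $\Or(k)$ act on the real $k\times p$ matrices from the left, where $k,p\ge2$. Then $x\preceq y$ means that $y^\top y-x^\top x$ is positive semi-definite. Let $u$, $\xi$ and $e$ be the matrix units at the positions $(1,1)$, $(1,2)$ and $(2,2)$. Then $\xi\in F_u$, $e\in E_u$ and $S_e=0$, while an infinitesimal rotation maps $\xi$ to $e$. Proposition~\ref{p:flat} recovers the elementary fact that the non-central Wishart law is not stochastically increasing in its non-centrality matrix for the Loewner order.
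\end{enumerate}
\end{example}

\section{Curved walls}\label{s4}

\subsection{Marginals on the normal space}\label{s4.1}

We now use non-Gaussian noise. Fix a unit vector $u$, and abbreviate $H=G_u$, $T=T_u$, $N=N_u$ and $Q=Q_u$. Let $\nu_u$ be the image of the Lebesgue measure on $T$ under $Q$. It is a locally finite measure on $N$, because $\ip{Q(w)}{u}=|w|^2/2$. A function on $N$ is called $H$-\textit{decreasing} if it is decreasing for the majorization order of $H$ acting on $N$.

\begin{proposition}[Monotonicity of the second fundamental form]\label{p:Q}
If $G$ has the convolution property, then $\nu_u$ is a vague limit of measures with continuous $H$-decreasing densities on $N$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$. For large $R$ define
\begin{equation}
\rho_R(y)=(R-|y|)_+,\qquad f_R(y)=\max\big\{\rho_R(y),\,\big(\varepsilon-\dist(y,R\conv Gu)\big)_+\big\}.
\end{equation}
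The function $f_R$ is continuous and decreasing, and it vanishes for $|y|\ge R+\varepsilon$. The difference $\beta_R=f_R-\rho_R$ is $G$-invariant and $2$-Lipschitz, with $0\le\beta_R\le\varepsilon=\beta_R(Ru)$. If $\beta_R(y)>0$, then $|y|>R-\varepsilon$ and $y$ is within $\varepsilon$ of $R\conv Gu$. By Lemma~\ref{l:cap}, $y$ is then within $c'\varepsilon$ of the orbit of $Ru$, where $c'=2c+1$.

By the Arzel\`a--Ascoli theorem there is a sequence $R\to\infty$ along which $\beta_R(Ru+y)$ converges locally uniformly in $y$. All limits below are taken along this sequence. The identity
\begin{equation}
e^{Z/R}(Ru+y)=Ru+y+Zu+O(1/R)
\end{equation}
shows that the limit is invariant under translations by $T$. So it has the form $b(P_Ny)$, where $b\ge0$ is continuous on $N$ and $b(0)=\varepsilon$. For $n\in N$ and large $R$, the distance from $Ru+n$ to the orbit of $Ru$ equals $|n|$. Hence $b$ vanishes for $|n|>c'\varepsilon$.

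Let $f\ge0$ be continuous, compactly supported and decreasing. By assumption $f\ast f_R$ is decreasing, so $v\mapsto f\ast f_R(Ru+v)$ is $H$-decreasing on $N$. As $R\to\infty$ this function converges to
\begin{equation}
\int_Vf(y)\big(-\ip{u}{v-y}\big)_+\dv y+\int_Vf(y)\,b(v-P_Ny)\,\dv y.
\end{equation}
The first term depends only on $\ip uv$, which is constant on $\conv(Hv)$. Therefore the second term is $H$-decreasing in $v$. It is the marginal of $f$ on $N$, smoothed by $b$.

We apply this with $f=f_r$ and with $ru+v$ in place of $v$. The substitution $y=ru+n+\sqrt r\,w$ shows that
\begin{equation}\label{e:second}
v\mapsto\int_N\int_Tf_r(ru+n+\sqrt r\,w)\,b(v-n)\,\dv w\,\dv n
\end{equation}
is $H$-decreasing. We let $r\to\infty$ along the same sequence. For fixed $v$ the variable $n$ stays in a compact set. Since
\begin{equation}
|ru+n+\sqrt r\,w|^2=r^2+2r\ip un+|n|^2+r|w|^2,
\end{equation}
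the integrand is uniformly bounded and has uniformly bounded support.

The part $\rho_r$ of $f_r$ converges to $(-\ip un-|w|^2/2)_+$, and its contribution to~\eqref{e:second} again depends only on $\ip uv$. For the part $\beta_r$ we write $w=Zu$ and use
\begin{equation}
e^{-Z/\sqrt r}(ru+n+\sqrt r\,w)=ru+n-\tfrac12Z^2u+O(r^{-1/2}).
\end{equation}
By invariance and~\eqref{e:Q}, $\beta_r(ru+n+\sqrt r\,w)$ converges to $b(n+Q(w))$. We conclude that
\begin{equation}
\Psi(v)=\int_T(b\ast b)(v+Q(w))\,\dv w
\end{equation}
is $H$-decreasing. So is $\Psi(-v)/(\int b)^2$. This continuous function is the convolution of $\nu_u$ with a probability density supported in the ball of radius $2c'\varepsilon$. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\subsection{Groups with abelian identity component}\label{s4.2}

\begin{proposition}\label{p:abelian}
If $G^0$ is abelian and $G$ has the convolution property, then all wall points are flat.
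\end{proposition}

\begin{proof}
Suppose that $u$ is a curved wall point. Then $u\ne0$, and we may assume $|u|=1$. Decompose $V$ into the fixed space of the torus $G^0$ and its isotypic components $V_\chi$. These are labelled by non-zero linear forms $\chi$ on $\g$, taken up to sign, and $Z^2=-\chi(Z)^2$ on $V_\chi$. The components $u_\chi$ of $u$ lie in $N$, and
\begin{equation}
Q(Zu)=\frac12\sum_\chi\chi(Z)^2u_\chi.
\end{equation}

Let $L$ be the span of the non-zero $u_\chi$. Since $G$ normalises $G^0$, the group $H$ permutes these vectors. Hence $L=(L\cap F_u)\oplus(L\cap E_u)$. The second summand is non-zero because $u$ is curved. It is $H$-invariant, so by transitivity it equals $E_u$. As $H$ acts on $L$ through a finite group, the unit sphere of $E_u$ is finite, and $\dim E_u=1$.

An element of $H$ that reverses $E_u$ acts on $L$ both as a reflection and as a permutation of an orthogonal basis. It is therefore a transposition of two components $u_1,u_2$, with weights $\chi_1,\chi_2$. Thus $E_u=\R(u_1-u_2)$ and $u_1+u_2\in F_u$.

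The two weights have the same length for an $\mathrm{Ad}(G)$-invariant inner product, and $\chi_1\ne\pm\chi_2$. So they are linearly independent. They vanish whenever $Zu=0$, so they define independent linear forms on $T$. On $N$ we introduce the linear functions
\begin{equation}
p(n)=\frac{2\ip{n}{u_1+u_2}}{|u_1|^2},\qquad q(n)=\frac{2\ip{n}{u_1-u_2}}{|u_1|^2}.
\end{equation}
They satisfy $p\circ Q=\chi_1^2+\chi_2^2$ and $q\circ Q=\chi_1^2-\chi_2^2$.

An $H$-decreasing function on $N$ does not increase when $q\ge0$ grows and the $F_u$-component is kept fixed. By Proposition~\ref{p:Q}, the $\nu_u$-measure of a Borel subset of $\{q>0\}$ therefore does not increase under a translation by a positive multiple of $u_1-u_2$. The same is true for the measure $e^{-\ip un}\nu_u(\dv n)$ and for its image under $(p,q)$, because $\ip un$ and $p(n)$ depend only on the $F_u$-component.

Up to a constant, this image is the law of $(\chi_1^2+\chi_2^2,\chi_1^2-\chi_2^2)$ under the standard Gaussian measure on $T$. The pair $(\chi_1,\chi_2)$ is a non-degenerate Gaussian vector, so the law has the density
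\begin{equation}
\frac{\gamma(p,q)}{\sqrt{p^2-q^2}},\qquad|q|<p,
\end{equation}
where $\gamma$ is continuous and positive on $\{|q|\le p\}$. For fixed $p>0$ this density is continuous on $0<q<p$ and tends to infinity as $q\to p$. It is thus not non-increasing in $q$, which is a contradiction.
\end{proof}

\subsection{Groups in dimension at most five}\label{s4.3}

\begin{proposition}\label{p:five}
If $\dim V\le5$ and $G$ has the convolution property, then all wall points are flat.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:abelian} we may assume that the semisimple part $G'$ of $G^0$ is non-trivial. Its non-trivial irreducible real representations have dimension at least three. So $G'$ acts irreducibly on a subspace $V_1$, and trivially on $V_2=V_1^\perp$, where $\dim V_2\le2$. Both spaces are $G$-invariant, since $G$ normalises $G'$. The possibilities are $\SO(3)$ on $\R^3$, $\SU(2)$ or $\SO(4)$ on $\R^4$, $\SO(5)$ on $\R^5$, and $\SO(3)$ on the traceless symmetric $3\times3$ matrices.

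In all cases but the last, $G'$ is transitive on the spheres of $V_1$, and $G^0$ acts on $V_2$ either trivially or as $\SO(2)$. The $G^0$-orbit of $u=u_1+u_2$ is then a product of two factors, each of which is a centred sphere or a point. Hence $Q_u$ takes values in the span of $u_1$ and $u_2$. Both vectors are fixed by $G_u$, so every wall point is flat.

It remains to exclude the last case, in which $G^0=\SO(3)$. Take $u=\diag(1,1,-2)/\sqrt6$. Then $N=\R u\oplus E$, where $E$ consists of the traceless symmetric matrices supported in the upper left $2\times2$ block. The rotations about the third axis belong to $H$, and they are transitive on the circles in $E$ and in $T\cong\R^2$. If $Z$ generates the rotations in the $(1,3)$-plane, then $Z^2u$ is a non-zero multiple of $\diag(1,0,-1)$. Hence $|P_EQ(w)|=\kappa|w|^2$ with a constant $\kappa>0$. The support of $\nu_u$ is therefore a circular cone, which contains a point $u+e$ with $e\in E\setminus\{0\}$ but does not contain $u$.

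Let $\varphi\ge0$ be a continuous, radially non-increasing function on $N$ with small support and $\varphi(0)>0$. An $H$-decreasing function $\psi$ is radially non-increasing in the $E$-variable. By Anderson's inequality~\cite{An55}, applied on the planes parallel to $E$,
\begin{equation}
\int_N\varphi(n-u-e)\psi(n)\,\dv n\le\int_N\varphi(n-u)\psi(n)\,\dv n.
\end{equation}
By Proposition~\ref{p:Q} the same inequality holds with $\nu_u$ in place of $\psi(n)\,\dv n$. But then the left side is positive and the right side is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $G$ has the orbits of a reflection group, Proposition~\ref{p:EP} applies. Conversely, suppose that the convolution theorem holds for $G$. Then $G$ has both the convolution property and the Gaussian property. By Proposition~\ref{p:abelian} or Proposition~\ref{p:five} all wall points are flat, and Proposition~\ref{p:allflat} gives the claim. The statement on finite groups is part of Corollary~\ref{c:finite}.
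\end{proof}

\section{Concluding remarks}\label{s5}

We have shown that Proposition~\ref{p:EP} is sharp among finite groups, among finite extensions of tori, and in dimension at most five. For a general compact group with the convolution property, Propositions~\ref{p:fund}, \ref{p:allflat} and~\ref{p:Q} give the following picture. The orbit space is homeomorphic to a convex cone. Either the orbits are those of a reflection group, or there is a curved wall point $u$ at which $\nu_u$ is a limit of $G_u$-decreasing densities. In particular, a non-trivial group with this property has an orbit space with non-empty boundary. This is known to be a severe restriction, see~\cite{GKW21} for the case of simple groups.

We have not decided whether the second alternative occurs. Let $G$ act on $\R^k\oplus\R^k$ by orthogonal transformations of the two summands and by their exchange. For $k=1$ this is a reflection group, and for $k=2$ the convolution theorem fails by Theorem~\ref{t:main}. For $k=3$ the measure $\nu_u$ at the curved wall is a multiple of the Lebesgue measure on a quadrant, so Proposition~\ref{p:Q} gives no obstruction there. This six-dimensional example shows where the present method stops, and we leave it open.

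\appendix

\section{Proofs of the two geometric estimates}\label{aa}

\begin{proof}[Proof of Lemma~\ref{l:reach}]
Put $H=G_z$, let $V^H$ be its fixed space, and let $\delta=y-z\in V^H$. Since $z\preceq y$, there is a probability measure $\lambda$ on $G$ with $z=\int gy\,\dv\lambda(g)$. Hence
\begin{equation}\label{e:avg}
z-\int gz\,\dv\lambda=\int g\delta\,\dv\lambda.
\end{equation}
The right side has norm at most $|\delta|$. Consequently
\begin{equation}
\int|gz-z|^2\,\dv\lambda=2\Big\langle z,\,z-\int gz\,\dv\lambda\Big\rangle\le2|z|\,|\delta|.
\end{equation}

The formula $\Phi(gz)=g|_{V^H}$ defines a smooth map from the compact submanifold $Gz$ to the space of linear maps $V^H\to V$. Extend it to a smooth compactly supported map on $V$. By Taylor's formula at $z$,
\begin{equation}
\Big\|\int\Phi(gz)\,\dv\lambda-\Phi(z)\Big\|\le K_0\Big(\Big|\int gz\,\dv\lambda-z\Big|+\int|gz-z|^2\,\dv\lambda\Big)\le K|\delta|,
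\end{equation}
where $K_0$ and $K$ depend only on $z$. Thus $|\int g\delta\,\dv\lambda-\delta|\le K|\delta|^2$. As $u\in C(z)$, the left side of~\eqref{e:avg} has a non-negative inner product with $u$. This gives $0\le\ip u\delta+K|u|\,|\delta|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cap}]
After applying an element of $G$ to $q$, we may assume that $q\in C(u)\subset N_u$. Write $q=\int gu\,\dv\lambda(g)$ with a probability measure $\lambda$. Then $|q|^2=\int\ip{gu}{q}\,\dv\lambda\le\ip uq$, and so
\begin{equation}
\int|gu-u|^2\,\dv\lambda=2\big(1-\ip uq\big)\le2\big(1-|q|^2\big)\le4(1-|q|).
\end{equation}
Since $Gu$ is a compact submanifold with normal space $N_u$ at $u$, there is a constant $c_0$ with $|P_{N_u}(gu-u)|\le c_0|gu-u|^2$ for all $g\in G$. Integrating against $\lambda$ yields
\begin{equation}
|q-u|=|P_{N_u}(q-u)|\le4c_0(1-|q|).\qedhere
\end{equation}
\end{proof}

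\end{document}
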